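# Tight Bounds for Universal One-Bit Compressive Sensing with Perturbed Matrices

Claude

*Autonomous unpublished manuscript*

## Abstract

Acharya, Bhattacharyya and Kamath asked how many sign measurements are needed to recover all $k$-sparse unit vectors in $\mathbb R^n$ to error $\varepsilon$. The known lower bound is the sum $k\log(n/k)+k/\varepsilon$, while the standard upper bound is essentially the product $(k/\varepsilon)\log n$.

We show that the product is the right answer for **every** real matrix, once its entries undergo independent relative perturbations of order $\varepsilon$. This holds even if the decoder knows the perturbed matrix and the support of the signal. The perturbation cannot be dropped: for $k=2$ and large $n$, an exactly specified matrix with $O(\log n)$ rows achieves any fixed accuracy.

We also prove the product bound for a broad class of unperturbed matrices, and we remove the $k^{3/2}$ term from the best bound for universal superset recovery.

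## 1 Introduction

In one-bit compressive sensing [BB08], a $k$-sparse signal $x\in\mathbb R^n$ is observed through $\operatorname{sign}(Ax)\in\{-1,0,1\}^m$. A matrix is *universal* if it serves all such signals at once. Its accuracy is described by the following quantity.

**Definition 1 (Ambiguity).** For nonzero $x,x'$, let $d(x,x')=\big\|x/\|x\|-x'/\|x'\|\big\|$, with the Euclidean norm. Let $\Delta_k(A)$ be the supremum of $d(x,x')$ over $k$-sparse pairs with $\operatorname{sign}(Ax)=\operatorname{sign}(Ax')$.

Universal $\varepsilon$-approximate recovery is possible if $\Delta_k(A)<\varepsilon$ and impossible if $\Delta_k(A)>2\varepsilon$.

Gaussian matrices achieve error $\varepsilon$ with $O((k/\varepsilon)\log(n/\varepsilon))$ rows [JLBB13], and efficient decoding costs only further logarithmic factors [MM24]. Acharya, Bhattacharyya and Kamath [ABK17] proved the lower bound $\Omega(k\log(n/k)+k/\varepsilon)$ and asked for the true complexity in their Open Problem 2. To our knowledge, theirs is still the best lower bound for arbitrary matrices (see [CMY26]). The two-stage schemes of [GNJN13, ABK17, FGM19] suggested that a well-designed matrix could pay for $\log n$ and $1/\varepsilon$ separately.

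We study the question in the spirit of smoothed analysis [ST04].

**Definition 2 (Perturbed Matrix).** For $A\in\mathbb R^{m\times n}$ and $0<\tau\le1$, let $A^\tau_{rj}=A_{rj}(1+\tau\zeta_{rj})$, where the $\zeta_{rj}$ are independent standard Gaussians.

The design $A$ is arbitrary. It may be sparse, have dependent rows, and mix entries of very different sizes. The perturbation is drawn once, preserves zeros, and is known to the decoder. The measurements are noiseless.

| Problem | Upper Bound | Lower Bound | Citation |
|---|---|---|---|
| Approximate recovery | $O(\frac k\varepsilon\log\frac n\varepsilon)$ | $\Omega(k\log\frac nk+\frac k\varepsilon)$ | [JLBB13, ABK17] |
| … with a perturbed matrix, $\tau\ge C\varepsilon$ | $O(\frac k\varepsilon\log\frac n\varepsilon)$ | $\Omega(\frac k\varepsilon\log n)$ | This work |
| … with a flat matrix | $O(\frac k\varepsilon\log\frac nk)$ | $\Omega(\frac k\varepsilon\log\frac nk)$ | This work |
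| $\eta$-superset recovery | $O((\frac k\eta+k^{3/2})\log\frac nk)$ | $\Omega(\frac k\eta\log\frac n{\eta k}/\log\frac k\eta)$ | [MMP22] |
| $\eta$-superset recovery | $O(\frac k\eta\log\frac nk)$ | – | This work |

*Table 1: Universal measurement bounds. Parameter ranges are given in the theorems.*

### 1.1 Our Results

#### 1.1.1 Approximate Vector Recovery

Our main result is the following.

**Theorem 3 (Lower Bound for Perturbed Matrices).** *For every $\gamma\in(0,1)$ there are $c>0$ and $n_0$ with the following property. Let $n\ge n_0$, $2\le k\le n^{1-\gamma}$ and $0<\tau\le1$. For every $A\in\mathbb R^{m\times n}$, with probability at least $9/10$,*
$$\Delta_k(A^\tau)\ \ge\ c\min\Big\{\tau,\ \frac{k\log n}{m}\Big\}.$$
*The bound is witnessed by two signals with the same support and all nonzero entries in $[1/2,3]$.*

The next bound needs no perturbation. Put $s=\lfloor k/3\rfloor$ and let $S$ be a uniformly random $s$-subset of $[n]$. For a matrix with rows $a_r$, define
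$$\kappa(a)=\sqrt{s/n}\ \mathbb E\Big[\frac{\|a\|}{\|a_S\|};\ a_S\ne0\Big],\qquad \kappa(A)=\sum_r\kappa(a_r).$$
We call $A$ *flat* if $\kappa(A)=O(m)$.

**Theorem 4 (Lower Bound for Flat Matrices).** *Let $k\ge9$ and $n\ge8k$. Every $A\in\mathbb R^{m\times n}$ satisfies*
$$\Delta_k(A)\ge c\min\{1,\ k\log(n/k)/\kappa(A)\}$$
*for an absolute constant $c>0$, again with a witness pair of equal support. If the nonzero magnitudes in $a$ are within a factor $R$ of each other, then $\kappa(a)\le\sqrt2R$. If $a$ is random and rotation invariant, then $\mathbb E\kappa(a)\le\sqrt3$.*

In particular, any fixed matrix is flat with probability $9/10$ when the signals are sparse in a uniformly random orthonormal basis.

**Theorem 5 (Upper Bounds).** *Let $0<\varepsilon\le1/2$.*

1. *If $G$ is standard Gaussian with $O((k/\varepsilon)\log(n/\varepsilon))$ rows and $0<\tau\le1$, then $\Delta_k(G^\tau)\le\varepsilon$ with probability at least $9/10$.*
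2. *There is a random matrix with $O((k/\varepsilon)\log(en/k))$ rows, each rotation invariant, that has $\Delta_k\le\varepsilon$ with probability at least $9/10$.*
3. *For $n\ge n_0(\varepsilon)$ there is a matrix with $\Delta_2\le\varepsilon$ and at most $C\log n$ rows, where $C$ is independent of $\varepsilon$.*

Part 2 shows that Theorem 4 is tight. Part 3 shows that the product bound fails for some unperturbed matrices. Part 1 and Theorem 3 give the following.

**Corollary 6 (Complexity of Approximate Recovery).** *Fix $\gamma\in(0,1)$. Let $n$ be large, $2\le k\le n^{1-\gamma}$, $\tau\le1$ and $n^{-10}\le\varepsilon\le c_\gamma\tau$. The least $m$ for which some $A^\tau$ permits universal $\varepsilon$-approximate recovery with probability at least $1/2$ is $\Theta_\gamma((k/\varepsilon)\log n)$.*

This answers the question of [ABK17] for perturbed matrices. We do not settle it for exactly specified matrices that are not flat.

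**Comparison to Two-Stage Schemes.** Building on [GNJN13], the paper [ABK17] states a universal bound of $\widetilde O(k^2\log n+k/\varepsilon)$. Its matrix has $0$-$1$ rows that find the support and Gaussian rows that estimate the values. Such a matrix is flat with probability $9/10$. For $k=9$ and $\varepsilon=1/\log n$, Theorem 4 then requires $\Omega(\log^2n)$ rows, against the stated $\widetilde O(\log n)$. The Gaussian stage works for each fixed support, but not for all supports at once. The support recovery theorems of [ABK17] are unaffected.

#### 1.1.2 Superset Recovery

The first stage of such schemes, by contrast, is cheaper than was known. In *$\eta$-superset recovery* [FGM19, MMP22], the decoder must output a set that contains $\operatorname{supp}(x)$ and has size at most $(1+\eta)\|x\|_0$.

**Theorem 7 (Upper Bound for Superset Recovery).** *For $0<\eta<1$, there is a $0$-$1$ matrix with $O((k/\eta)\log(en/k))$ rows that permits $\eta$-superset recovery of all $k$-sparse real signals in polynomial time.*

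This matches the lower bound of [MMP22] up to a factor $O(\log(k/\eta))$.

## 2 Upper Bounds for Approximate Recovery

This section proves Theorem 5. The three parts adapt known constructions.

*Proof of part 1.* We follow the usual Gaussian argument (cf. [JLBB13]). Fix linearly independent $x,x'$ and an orthonormal basis $u,w$ of their span. A row of $G^\tau$ is $Dg$, where $g$ is Gaussian and $D=\operatorname{diag}(1+\tau\zeta_j)$. Given $D$, the row separates $x$ from $x'$ with probability $\angle(Dx,Dx')/\pi$.

The Gram determinant of $Du,Dw$ is $\sum_{i<j}D_i^2D_j^2(u_iw_j-u_jw_i)^2$, and the weights $(u_iw_j-u_jw_i)^2$ sum to $1$. Each $D_i$ is at least $1$ with probability $1/2$, so the determinant is at least $1/8$ with probability at least $1/7$. The trace exceeds $56$ with probability at most $1/14$. Thus, with probability at least $1/14$, the map $D$ has bounded condition number on the span. A row therefore separates $x$ from $x'$ with probability $\Omega(d(x,x'))$. Antipodal pairs are separated almost surely.

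The $\varepsilon$-net theorem [BEHW89] says that $m\ge8/\nu$ independent samples miss some member of measure at least $\nu$ in a class with probability at most $2\Pi(2m)2^{-\nu m/2}$. Here $\Pi$ is the growth function of the class. For the sets of rows separating two $k$-sparse vectors, counting faces of hyperplane arrangements gives $\Pi(2m)\le\binom nk^2(Cm/k)^{2k}$. Taking $\nu=\Omega(\varepsilon)$ finishes the proof. ∎

*Proof of part 2.* We quantize phase-only measurements (cf. [CN22]). Take $N=Ck\log(en/k)$ independent pairs $g_i,h_i$ of independent standard Gaussian vectors. Use the rows
$$g_i\cos(\pi\ell/Q)+h_i\sin(\pi\ell/Q),\qquad 0\le\ell<Q,$$
where $Q\ge2$. Write $z_i(x)=(\langle g_i,x\rangle,\langle h_i,x\rangle)$. With probability at least $9/10$, all $2k$-sparse unit vectors $x$, and all orthonormal pairs $x,w$ with joint support of size at most $2k$, satisfy
$$N\le\sum_i\|z_i(x)\|^2\le3N,\qquad \sum_i|\det(z_i(x),z_i(w))|\ge N/4.\tag{1}$$

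The first statement is the restricted isometry property. In the second, the summands are independent and subexponential with mean $1$. Bernstein's inequality gives the lower bound $N/2$ on a $1/24$-net of the pairs, which has size $e^{O(k\log(en/k))}$. By the first statement the sum is $3N$-Lipschitz in each argument, and (1) follows.

Suppose $k$-sparse unit vectors $x,x'$ have the same signs. Then $z_i(x)$ and $z_i(x')$ lie in a common sector of angle $\pi/Q$. Write $x'=x\cos\phi+w\sin\phi$. Summing the determinants of $z_i(x),z_i(x')$ and using (1) gives $\sin\phi\le12\pi/Q$. Also $\langle z_i(x),z_i(x')\rangle\ge0$, so (1) gives $\|x+x'\|^2\ge2/3$. Hence $\|x-x'\|=2\sin\phi/\|x+x'\|=O(1/Q)$. ∎

*Proof of part 3.* Alon and Alweiss [AA20, Theorem 1.3], using the method of Gargano, Körner and Vaccaro, proved the following. For fixed $s$, there are $(2-o(1))^N$ vectors in $\mathbb Z_s^N$ such that the difference of any two distinct ones takes every value in $\mathbb Z_s$.

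Fix $\beta>1$ and a positive integer $D$, and put $s=4D$. For large $n$, take such vectors $u_1,\dots,u_n$ with $N\le2\log_2n$. For each $i\in[N]$ and $h\in\{0,2D\}$, use the row whose $j$th entry is $(-\beta)^{(u_j(i)+h)\bmod s}$.

Given $j\ne j'$ and an integer $|\ell|\le D$, choose $i$ with $u_j(i)-u_{j'}(i)\equiv\ell$. One of the two shifts puts $(u_{j'}(i)+h)\bmod s$ in $[D,3D)$. In that row, entries $j$ and $j'$ have ratio $(-\beta)^\ell$. Thus every coordinate plane is cut by all lines of slope $-(-\beta)^\ell$ with $|\ell|\le D$.

For $\beta$ close to $1$ and $D$ large, consecutive lines make an angle of at most $\varepsilon$. Another $O(\log n)$ rows identify the support [ABK17]. ∎

## 3 Lower Bound for Perturbed Matrices

The proof of Theorem 3 has two parts.

1. On any fixed support, we reweight the noise so that an ambiguous pair appears, while each column is biased only slightly.
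2. We show that $n$ unbiased columns are likely to contain such a configuration.

The difficulty is that, for an arbitrary $A$, a few columns may control most of the relevant rows. We deal with these columns by revealing their noise first.

We use four published results.

- **Cube slicing [Bal86].** If the $x_j$ are independent and uniform on intervals of length $1$, then $\sum_ja_jx_j$ has density at most $\sqrt2/\|a\|$.
- **Gaussian correlation [Roy14].** The standard Gaussian measure $\mathbb G$ satisfies $\mathbb G(K\cap K')\ge\mathbb G(K)\mathbb G(K')$ for closed symmetric convex sets $K,K'$.
- **Hypercontractivity [Nel73].** If $Z,Z'$ are jointly Gaussian and standard with correlation $\rho$, and $p\ge1$, then $\|\mathbb E[f(Z)\mid Z']\|_p\le\|f(Z)\|_{1+(p-1)\rho^2}$.
- **The Kahn–Kalai conjecture, proved in [PP24].** Let $\mathcal H$ be a family of $k$-subsets of a finite set $X$, with $k\ge2$. A family $\mathcal C$ is a *cover* if each member of $\mathcal H$ contains a member of $\mathcal C$. Suppose every cover has $\sum_{F\in\mathcal C}\nu^{|F|}>1/2$. Then selecting the elements of $X$ independently with probability $K_0\nu\log k\le1$ yields a superset of a member of $\mathcal H$ with probability at least $1/2$. Here $K_0\ge1$ is absolute.

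Set
$$p=4/\gamma,\qquad \delta=c_0\min\{\tau,\ k\log n/m\},\qquad\alpha=\delta/\tau\le c_0,$$
where $c_0\le1/2$ is small in terms of $p$. Constants $C_p$ depend only on $p$. Write $\zeta_I$ for the noise in the columns indexed by $I$.

For a $k$-set $S$, call $(S,\zeta_S)$ a *witness* if there are $x,x'$ with support $S$ and nonzero entries in $[1/2,3]$ such that

- $d(x,x')\ge\delta/150$, and
- $(A^\tau x)_r(A^\tau x')_r>0$ for every row $r$ of $A$ that is not identically zero on $S$.

This is an open condition on $\zeta_S$. It suffices to show that a witness exists with probability at least $9/10$.

### 3.1 Planting a Witness

**Lemma 8 (Planting).** *For every $k$-set $S$ there is a function $Y_S(\zeta_S)\ge0$, almost surely zero outside the witnesses, such that $\mathbb EY_S\ge1/2$ and*
$$\big\|\mathbb E[Y_S\mid\zeta_I]\big\|_p\le e^{\lambda|I|}\quad\text{for all }I\subseteq S,\qquad\text{where }\lambda=C_p\,\delta m/k.$$

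*Proof.* Draw $x$ uniformly from $[1,2]^S$, independently of the noise, and put $b_{rj}=A_{rj}x_j$. We will use the identity
$$\mathbb E\,e^{-W^2/(2a)}=\sqrt{\frac a{a+u}}\ e^{-z^2/(2(a+u))}\qquad\text{for }W\sim N(z,u),\ a>0.\tag{2}$$

**Step 1: Revealing the overloaded columns.** Fix $T_0\subset S$ of size $\lfloor k/2\rfloor$. We maintain a set $T$ of columns whose noise is hidden, starting from $T=T_0$. The noise in $S\setminus T$ is revealed. Define
$$s_r^2=\sum_{j\in T}b_{rj}^2,\qquad \mu_r=\sum_{j\in S}b_{rj}+\tau\sum_{j\in S\setminus T}b_{rj}\zeta_{rj},$$
$$z_r=\frac{\mu_r}{\tau s_r},\qquad q_r=e^{-z_r^2/12},\qquad\theta_{rj}=\frac{b_{rj}^2}{s_r^2}.$$
If $s_r=0$, set $q_r=\theta_{rj}=0$.

Given $x$ and the revealed noise, $(A^\tau x)_r$ has law $N(\mu_r,\tau^2s_r^2)$. So $q_r$ measures how close hyperplane $r$ is to $x$, and $\theta_{rj}$ is column $j$'s share of the remaining variance. The *load* of $j\in T$ is $\sum_rq_r\theta_{rj}$.

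Initially, let $a$ be the restriction of row $r$ to $T_0$, and suppose $a\ne0$. Then $s_r\le2\|a\|$, and $\mu_r$ has density at most $\sqrt2/\|a\|$ by cube slicing. Therefore
$$\mathbb Eq_r\le\frac{\sqrt2}{\|a\|}\int_{\mathbb R}e^{-t^2/(48\tau^2\|a\|^2)}\,dt\le18\tau.$$

Put $\Lambda=3000\,\tau m/k$. While some $j\in T$ has load above $\Lambda$, reveal the noise of the first such column and remove it from $T$.

Write $\theta=\theta_{rj}$. If $s_r>0$ and $\theta<1$, this step replaces $z_r$ by $(z_r+\sqrt\theta\,g)/\sqrt{1-\theta}$, with $g$ standard Gaussian. By (2), the new value of $q_r$ has conditional expectation
$$\sqrt{\frac{6(1-\theta)}{6-5\theta}}\ \exp\Big(-\frac{z_r^2}{2(6-5\theta)}\Big)\le q_r\Big(1-\frac\theta{12}\Big).$$
If $\theta=1$ or $s_r=0$, the new value is $0$ and the same upper bound holds.

Each step thus lowers the nonnegative quantity $\sum_rq_r$ by at least $\Lambda/12$ in conditional expectation. The expected number of steps is at most $216\,\tau m/\Lambda\le k/12\le|T_0|/4$. By Markov's inequality, with probability at least $1/2$ the process ends with $|T|>|T_0|/2\ge k/6$. Call this event *success*.

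Let $\mathcal F$ record $x$ and everything revealed. In Steps 2–4 we condition on a successful outcome of $\mathcal F$. The entries of $\zeta_T$ are still independent standard Gaussians, and every load is at most $\Lambda$.

**Step 2: Choosing the second signal.** For $\sigma\in\mathbb R^T$, put $y_r(\sigma)=\sum_{j\in T}\sigma_jb_{rj}/s_r$, or $0$ if $s_r=0$. For $j\in T$, let
$$K_j=\Big\{\sigma:\ \sum_rq_r\theta_{rj}\,e^{y_r(\sigma)^2/4}\le15\Lambda\Big\}.\tag{3}$$
This set is closed, symmetric and convex. For Gaussian $\sigma$ we have $\mathbb Ee^{y_r^2/4}\le\sqrt2$, so $\mathbb G(K_j)\ge0.9$ by Markov's inequality. By Gaussian correlation, $K=\bigcap_jK_j$ has measure at least $0.9^{|T|}$.

We now use the pigeonhole argument of Gluskin and Giannopoulos [Glu89, Gia97]. Symmetry gives $\mathbb G(K+u)\ge e^{-\|u\|^2/2}\mathbb G(K)$. Summing over $u\in\{\pm1\}^T$ shows that some point lies in at least $(1.8/\sqrt e)^{|T|}>1.09^{|T|}$ of these translates.

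A Hamming ball of radius $|T|/100$ has at most $1.06^{|T|}$ points. So two of the corresponding vectors $u,u'$ differ in more than $|T|/100$ places. Hence
$$\sigma=(u-u')/2\in K\cap\{-1,0,1\}^T$$
has at least $k/600$ nonzero entries. Fix the first such $\sigma$ and write $y_r=y_r(\sigma)$.

Let $v_j=\sigma_jx_j$ on $T$ and $v_j=0$ elsewhere, and put $x'=x+\delta v$. The entries of $x'$ on $S$ lie in $[1/2,3]$. We have $x'_j=x_j$ on at least $k/2$ coordinates of $S$, and $x_j'=(1\pm\delta)x_j$ on at least $k/600$. Thus $\|x'-tx\|\ge(\delta/2)\sqrt{k/600}$ for every real $t$. Since $\|x'\|\le3\sqrt k$, we get $d(x,x')\ge\delta/150$.

**Step 3: Moving one hyperplane.** Fix a row with $s_r>0$. Split $T$ into three classes by the value of $\sigma_j$. Let $T_r$ be a class maximizing $\omega^2=\sum_{j\in T_r}\theta_{rj}$, so that $1/3\le\omega^2\le1$. Define
$$Z=\sum_{j\in T_r}\frac{b_{rj}\zeta_{rj}}{\omega s_r},\qquad W=z_r+\sum_{j\in T\setminus T_r}\frac{b_{rj}\zeta_{rj}}{s_r},\qquad W'=\sum_{j\in T\setminus T_r}\frac{\sigma_jb_{rj}\zeta_{rj}}{s_r}.$$
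Then $Z$ is standard Gaussian and independent of $(W,W')$. The Gaussians $W$ and $W'$ have means $z_r$ and $0$, and variances at most $1$. Since $\sigma$ is constant on $T_r$ and $\tau\le1$,
$$\frac{(A^\tau x)_r}{\tau s_r}=W+\omega Z,\qquad \frac{\delta|(A^\tau v)_r|}{\tau s_r}\le\alpha\big(|y_r|+|\omega Z|+|W'|\big).$$

Let $w=2\alpha(|y_r|+|W|+|W'|)$ and $E_r=\{|W+\omega Z|>w\}$. We have $|\omega Z|\le|W+\omega Z|+|W|$ and $\alpha\le1/2$. Hence $E_r$ implies $\delta|(A^\tau v)_r|<|(A^\tau x)_r|$, and so $(A^\tau x)_r(A^\tau x')_r>0$. Define
$$P_r=\Pr(E_r\mid W,W'),\qquad f_r=\mathbf 1_{E_r}/P_r.$$
Note that $\mathbb Ef_r=1$. We claim that
$$\log\mathbb EP_r^{-p}\le C_p\,\alpha\,q_r\,e^{y_r^2/4}.\tag{4}$$

Bounding the Gaussian density with $(t-z)^2\ge z^2/2-t^2$ gives
$$1-P_r\le2w\,e^{3w^2/2-W^2/4}.$$
A centered interval has the largest Gaussian measure for its length, so
$$P_r\ge\Pr\big(|Z|>\sqrt3\,w\mid w\big)\ge e^{-3w^2}/4.$$
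It follows that
$$P_r^{-p}-1\le p(1-P_r)P_r^{-p}\le C_p\,w\,e^{(3p+2)w^2-W^2/4}.$$

Put $R^2=y_r^2+W^2+W'^2$, so that $w\le4\alpha R$. For small $c_0$ we have $(3p+2)w^2\le R^2/16$. Since $Re^{R^2/16}=O(e^{R^2/8})$,
$$P_r^{-p}-1\le C_p\,\alpha\,e^{(y_r^2+W'^2-W^2)/8}.$$
Now $\mathbb Ee^{W'^2/4}\le\sqrt2$, and (2) gives $\mathbb Ee^{-W^2/4}\le e^{-z_r^2/6}=q_r^2$. The Cauchy–Schwarz inequality proves (4).

**Step 4: Sharing the cost among the columns.** Fix $I\subseteq S$ and let
$$\rho^2=\omega^{-2}\sum_{j\in I\cap T_r}\theta_{rj}\le3\sum_{j\in I\cap T}\theta_{rj}.$$
Condition also on the noise in $T\setminus T_r$. Then $f_r$ is a function of $Z$, and the columns in $I$ carry a fraction $\rho^2$ of the variance of $Z$. By hypercontractivity, the conditional expectation of $f_r$ given those columns has $p$th moment at most $P_r^{-ph}$, where
$$h=1-\frac1{1+(p-1)\rho^2}\le\min\{1,p\rho^2\}.$$

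Remove the extra conditioning by Jensen's inequality, and use $\mathbb EP_r^{-ph}\le(\mathbb EP_r^{-p})^h$. With (4), this gives
$$\big\|\mathbb E[f_r\mid\zeta_I]\big\|_p\le\big(\mathbb EP_r^{-p}\big)^{\rho^2}\le\exp\Big(C_p\,\alpha\,q_re^{y_r^2/4}\sum_{j\in I\cap T}\theta_{rj}\Big).$$
Different rows have independent noise. Multiplying over the rows with $s_r>0$ and using (3), we obtain
$$\Big\|\mathbb E\Big[\prod_rf_r\ \Big|\ \zeta_I\Big]\Big\|_p\le\exp(15C_p\,\alpha\Lambda|I|).\tag{5}$$
Since $\alpha\Lambda=3000\,\delta m/k$, the right side has the required form $e^{\lambda|I|}$.

Finally, drop the conditioning on $\mathcal F$. Let $Y=\mathbf 1_{\rm success}\prod_rf_r$ and $Y_S=\mathbb E[Y\mid\zeta_S]$. Then $\mathbb EY_S=\Pr(\text{success})\ge1/2$. Inequality (5) holds for every successful outcome of $\mathcal F$, so Jensen's inequality gives the norm bound for $Y_S$.

A row with $s_r=0$ has $(A^\tau v)_r=0$. Unless that row vanishes on $S$, it also has $(A^\tau x)_r\ne0$ almost surely. Hence $Y>0$ almost surely implies that $(S,\zeta_S)$ is a witness, and the same holds for $Y_S$. ∎

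### 3.2 Finding a Witness

*Proof of Theorem 3.* Take $c_0$ small enough that $\lambda\le(\gamma/8)\log n$.

**Discretization.** Map $\mathbb R^m$ to $(0,1)^m$ by the Gaussian distribution function, and cut the cube into $M$ equal dyadic cells. Each noise column falls in a uniformly random cell. Let $X=[n]\times[M]$.

Let $\mathcal H$ consist of the sets $\{(j,\ell_j):j\in S\}$, with $|S|=k$, such that every $\zeta_S$ with column $j$ in cell $\ell_j$ for all $j\in S$ gives a witness. Being a witness is an open condition. By dominated convergence, for large $M$ and every $S$,
$$\mathbb E\big[Y_S;\ \text{the cells of }\zeta_S\text{ form a member of }\mathcal H\big]\ge1/4.\tag{6}$$

**There is no small cover.** Put $\beta=1/(4K_0\log k)$. Suppose a cover $\mathcal C$ has $\sum_{F\in\mathcal C}(\beta/M)^{|F|}\le1/2$. In particular, $\emptyset\notin\mathcal C$.

Let $B_I$ be the event that the cells of $\zeta_I$ form a member of $\mathcal C$. A uniformly random $k$-set $S$ contains $i$ given indices with probability at most $(k/n)^i$. Therefore
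$$\mathbb E_S\sum_{I\subseteq S,\ |I|=i}\Pr(B_I)\le\Big(\frac k{\beta n}\Big)^i.$$
Apply Hölder's inequality over $S$, $I$ and $\zeta$ together. By (6) and Lemma 8,
$$\frac14\le\sum_{i\ge1}\mathbb E_S\sum_{I\subseteq S,\ |I|=i}\mathbb E\big[\mathbb E[Y_S\mid\zeta_I]\,\mathbf 1_{B_I}\big]\le\sum_{i\ge1}\Big(k^{1/p}\,e^{\lambda}\Big(\frac k{\beta n}\Big)^{1-1/p}\Big)^i.$$

For large $n$ we have $k/(\beta n)\le1$, and $1-1/p\ge1/2$. So the ratio of this geometric series is at most
$$n^{\gamma/4}\,n^{\gamma/8}\,n^{-\gamma/2}\beta^{-1/2}=O\big(n^{-\gamma/8}\sqrt{\log n}\big).$$
This is a contradiction for $n\ge n_0$.

**Sampling.** By [PP24], selecting elements of $X$ with probability $1/(4M)$ captures a member of $\mathcal H$ with probability at least $1/2$. Taking the union of four independent samples shows that selection probability $1/M$ succeeds with probability at least $15/16$.

Now, for $j=1,\dots,n$ in turn, replace the selected cells of column $j$ by a single uniformly random cell. Each member of $\mathcal H$ uses at most one cell per column. So, given the other columns, either a member is already present, or one is present exactly when a selected cell of column $j$ lies in a certain set $B$. The latter event has probability at most $|B|/M$ before the replacement and exactly $|B|/M$ after it.

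The success probability therefore never decreases. At the end, the selected cells have the law of the cells of $\zeta$. A witness thus exists with probability at least $15/16$. ∎

## 4 Lower Bound for Flat Matrices

We look for a sparse direction almost parallel to all hyperplanes that pass near a given signal. For random matrices, [CMY26] finds such a direction in the kernel of the nearby rows. We use the entropy method of discrepancy theory [Spe85], which applies to a fixed matrix and gains the factor $\log(n/k)$.

*Proof of Theorem 4.* Let $\delta\in(0,1]$. Let $x_0$ have a uniformly random support $S$ of size $s$ and independent $N(0,1/s)$ entries on it. Put $X_r=\langle a_r,x_0\rangle$.

Let $u$ be uniform among the vectors with exactly $s$ nonzero entries, each $\pm s^{-1/2}$. Then $\mathbb E\langle a_r,u\rangle^2=\|a_r\|^2/n$. For each row with $X_r\ne0$, let $Z_r(u)$ be the integer nearest to $4\delta\langle a_r,u\rangle/|X_r|$.

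For fixed $x_0$,
$$\mathbb E|Z_r|\le\mathbb EZ_r^2\le4y_r^2,\qquad\text{where }y_r=\frac{4\delta\|a_r\|}{\sqrt n\,|X_r|}.$$
By comparison with the geometric law, an integer variable with $\mathbb E|Z|\le\mu$ has entropy at most $\log(1+\mu)+\mu\log(1+1/\mu)+\min\{1,\mu\}$. Hence $H(Z_r)\le C\min\{y_r^{1/2},y_r^{3/2}\}$.

If $a_r$ does not vanish on $S$, the density of $X_r$ given $S$ is at most $\sqrt s/\|(a_r)_S\|$. Since $\int_0^\infty\min\{t^{-1/2},t^{-3/2}\}\,dt=4$, averaging over $x_0$ gives
$$\mathbb E\sum_rH(Z_r)\le C_1\delta\,\kappa(A).$$
Also $\mathbb E\|x_0\|^2=1$ and $\mathbb E\|x_0\|^{-2}\le3$. By Markov's inequality, we can fix $x_0$ with $1/4\le\|x_0\|\le2$ and $\sum_rH(Z_r)\le4C_1\delta\kappa(A)$.

Choose $\delta=c\min\{1,k\log(n/k)/\kappa(A)\}$ with $c$ small. The total entropy is then less than $(s/2)\log(n/(8s))$. So some value of the vector $(Z_r)_r$ has probability greater than $(8s/n)^{s/2}$. Fix a vector $u$ with this value.

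A uniformly random $u'$ has at least $s/2$ of its support in $S\cup\operatorname{supp}(u)$ with probability at most $2^s(2s/n)^{s/2}=(8s/n)^{s/2}$. Hence some $u'$ has the same labels $Z_r$ as $u$ and more than $s/2$ of its support outside that set. The vector $v=u-u'$ has norm at most $2$, and its distance from the line through $x_0$ is at least $1/\sqrt2$.

Consider the $k$-sparse vectors $x_t=x_0+t\delta v$ for $t\in[1,2]$.

- If $X_r\ne0$, then $|t\delta\langle a_r,v\rangle|\le|X_r|/2$, so row $r$ returns $\operatorname{sign}X_r$.
- If $X_r=0$, row $r$ returns $\operatorname{sign}\langle a_r,v\rangle$.

All the $x_t$ therefore give the same measurements. All but finitely many also have the same support. Choose two of these with $|t-t'|\ge1/2$. They have norms at most $6$ and span a parallelogram of area at least $\delta/(8\sqrt2)$. Thus $d(x_t,x_{t'})=\Omega(\delta)$.

It remains to bound $\kappa$. Suppose $a$ has $\ell\ge1$ nonzero entries, with magnitudes within a factor $R$. The hypergeometric variable $N=|S\cap\operatorname{supp}(a)|$ satisfies
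$$\mathbb E\frac1{N+1}\le\frac{n+1}{(s+1)(\ell+1)}\le\frac n{s\ell}.$$
Therefore $\kappa(a)\le R\sqrt{s\ell/n}\ \mathbb E\sqrt{2/(N+1)}\le\sqrt2R$.

For nonzero rotation-invariant $a$, we have $\mathbb E[\|a\|^2/\|a_S\|^2]=(n-2)/(s-2)$. This gives $\mathbb E\kappa(a)\le\sqrt{s/(s-2)}\le\sqrt3$. ∎

## 5 Superset Recovery

A zero measurement may come from cancellation, which is the obstacle behind the $k^{3/2}$ term in [MMP22]. We avoid it with Viderman's procedure for locating errors in expander codes [Vid13]. We then trim the resulting list with selectors [DGV05].

*Proof of Theorem 7.* If $n<4k$, use the identity matrix. Otherwise we stack two matrices. Let $S=\operatorname{supp}(x)$.

**A short list.** The first matrix is a lossless expander with $O(k\log(en/k))$ rows [FR13, Chapter 13]. Each column has $D$ ones, and every set $U$ of at most $2k$ columns meets at least $0.9D|U|$ rows.

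Mark the rows with nonzero outcome and start with $L=\emptyset$. While some column outside $L$ has at least $0.8D$ marked rows, add it to $L$ and mark all its rows. If $x=0$ nothing is added, so assume $x\ne0$.

Suppose $U=S\setminus L$ is nonempty at the end. At least $0.8D|U|$ rows meet $U$ exactly once. So some $j\in U$ has at least $0.8D$ rows that meet no other column of $U$. Each of these rows either meets $L$ or has outcome $\operatorname{sign}(x_j)\ne0$. They are all marked, so $j$ should have been added. Hence $S\subseteq L$.

Marked rows always meet $S\cup L$. Each added column outside $S$ therefore contributes at most $0.2D$ new rows to those met by $S\cup L$. If $|L\setminus S|$ ever reached $|S|$, then $2|S|$ columns would meet at most $1.2D|S|$ rows, contradicting expansion. Hence $|L|<2|S|$.

**Trimming.** Say that a row *isolates* $j\in L$ if it meets $L$ only in $j$. Such a row returns $\operatorname{sign}(x_j)$.

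For each power of two $t\le4k$, the second matrix has $C(t/\eta)\log(en/t)$ rows with independent Bernoulli$(1/(2t))$ entries. Fix a set $L$ with $t/2<|L|\le t$, and a subset $U\subseteq L$ with $|U|>\eta|L|/2$. Each of these rows isolates some member of $U$ with probability at least $|U|/(4t)\ge\eta/16$. There are at most $(2en/t)^t$ pairs $(L,U)$.

By a union bound, we can fix the matrix so that every $L$ with $|L|<2k$ has at most $\eta|L|/2$ non-isolated members. The total number of rows is $O((k/\eta)\log(en/k))$.

Delete from $L$ every column isolated by a row with outcome zero. No element of $S$ is lost, and at most $\eta|L|/2\le\eta|S|$ false positives remain. Both stages run in polynomial time. ∎

## 6 Open Problems

**Open Problem 1.** Is there a constant $k_0$ such that, for $k_0\le k\le n/2$, every exactly specified matrix needs $\Omega((k/\varepsilon)\log(n/k))$ rows for universal $\varepsilon$-approximate recovery?

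Theorem 5 shows that $k_0$ must exceed $2$. By Theorems 3 and 4, a counterexample with $9\le k\le n^{1-\gamma}$ cannot be flat, and it must lose its guarantee under relative perturbations of order $\varepsilon$.

**Open Problem 2.** How does the complexity depend on $\tau$ when $\tau$ is much smaller than $\varepsilon$?

For $k=2$ and large $n$, it falls from $\Theta(\varepsilon^{-1}\log n)$ at $\tau=C\varepsilon$ to $\Theta(\log n)$ at $\tau=0$.
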